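# Optimal distributed beamforming under arbitrary information constraints and the limits of the separation principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve, in the large-system limit, the joint channel estimation and beamforming problem for cell-free massive MIMO networks whose processing units hold different information about the channel. Links are independent and zero-mean, but fading, measurement, quantization and information sharing are otherwise arbitrary. The best SINR over all measurable designs is given by a deterministic recursion and is attained by an explicit beamformer. When the number of units is small compared with the system size, this beamformer is also optimal for mutual information and outage. We further determine when minimum mean-square error (MMSE) channel estimates suffice for beamforming. They can be insufficient even in Gaussian models.

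## I. Introduction

In a cell-free massive MIMO network, several processing units serve the same users, each with its own channel state information (CSI). Choosing their beamformers is a team decision problem [2]. For the use-and-then-forget (UatF) rate bound the problem is quadratic, and its solution satisfies a linear equation in a function space [3]. Building on this fact, Miretti, Stańczak and Caire [1] showed that in canonical Gaussian models the optimal design splits into MMSE channel estimation and MMSE beamforming, with a correction stage in the distributed case.

### A. Distributed joint channel estimation and beamforming

Three questions remain open.

First, the optimality equation has been solved only for special information structures: centralized, local, sequential, and local plus common CSI [1], [3]. To our knowledge, no solution is available even for three units on a ring, each knowing the channel of one neighbor. The same holds when each unit has its own noisy estimate of the whole channel [4]. Existing designs optimize within a parametric family [5] or replace unknown terms by statistics [6].

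Second, the correction stage in [1, Prop. 9] still depends on the raw observations. It is therefore unclear whether channel estimates suffice. Non-Gaussian and nonlinear measurements are left open in [1].

Third, the guarantees for general distributed architectures cover only the UatF bound, and not mutual information or outage.

### B. Main contribution

We answer all three questions in the large-system limit.

**Main result (Informal).** *For arbitrary per-link information, the optimal distributed beamformer and its SINR are given by an explicit recursion. If the number of units is small compared with the system size, the same beamformer is optimal for mutual information and outage. MMSE channel estimates suffice if they determine each unit's estimates of the other units' estimates, to all orders. In nondegenerate homogeneous networks this condition is also necessary, except at isolated SNR values.*

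| Information structure | Form of the solution |
|---|---|
| General | Operator recursion (Theorem 1, Proposition 1) |
| Any sharing graph, nested quantization, delays | One MMSE stage per coalition of units (Propositions 2 and 3) |
| Independent noisy estimates of the whole channel | Scalar recursion (Proposition 4) |

Unlike the closed forms in [1], [3], our results are asymptotic. They concern linear beamformers, which may depend nonlinearly on the CSI, and they require independent zero-mean links.

For centralized CSI, our recursion reduces to the classical deterministic equivalents [7], [8]. The path space used below is a version of the full Fock space of free probability [9]. Path expansions and their moment estimates are familiar from message passing [10], [11], and iterated estimates are known in economics as higher-order expectations [12]. We use these tools to construct a dual certificate, which bounds the performance of every measurable distributed strategy.

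### C. Organization of the paper

Section II gives the model. Section III solves the general problem, Section IV treats separation, and Section V works out applications. Longer proofs are in the Appendix.

*Notation:* We write $\langle a,b\rangle=a^{\mathsf H}b$, and $e_k$ is the $k$th unit vector. The $L^p$ norm is $\|\cdot\|_p$. Random elements take values in standard Borel spaces.

## II. System model

We consider an uplink with $M$ antennas and $K$ users,
$$r=Hx+z,\qquad x\sim\mathcal{CN}(0,I_K),\quad z\sim\mathcal{CN}(0,I_M).$$
Transmit powers are absorbed in $H$. We fix a user $k$, whose symbol is estimated by $v^{\mathsf H}r$.

### A. Performance metrics

With $H_j$ the $j$th column of $H$ and the convention $0/0=0$, define
$$\mathsf{MSE}(v)=\mathsf E\big[\|e_k-H^{\mathsf H}v\|^2+\|v\|^2\big],\qquad
\mathsf{SINR}(v)=\frac{|H_k^{\mathsf H}v|^2}{\sum_{j\ne k}|H_j^{\mathsf H}v|^2+\|v\|^2}.$$
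The SINR is a random variable. For each realization,
$$\frac1{1+\mathsf{SINR}(v)}=\min_{c\in\mathbb C}\ \|e_k-cH^{\mathsf H}v\|^2+|c|^2\|v\|^2. \tag{1}$$
Let $R(v)$ be the mutual information between $x_k$ and $v^{\mathsf H}r$ given arbitrary decoder CSI, and let $R^{\mathsf{coh}}$ be the coherent decoding bound. By [1, Props. 1–4],
$$-\log\mathsf{MSE}(v)\le R^{\mathsf{UatF}}(v)\le R^{\mathsf{coh}}(v)\le R(v)\le \mathsf E\log(1+\mathsf{SINR}(v)), \tag{2}$$
and the supremum of $R^{\mathsf{UatF}}$ over the beamformers admitted below is $-\log\inf\mathsf{MSE}$.

### B. Information constraints

Antenna $i$ belongs to unit $o(i)\in\mathcal L=\{1,\dots,L\}$. Users are partitioned into *groups*, for example by pilot sequence. A *link* $e=(i,g)$ joins an antenna to a group.

A random element $\omega_e$ determines the row vector $h_e=(H_{ij})_{j\in g}$ and the observation $S_{l,e}$ that each unit $l$ has of this link. Unit $l$ knows $S_l=(S_{l,e})_e$. We write $\mathsf E_l=\mathsf E[\,\cdot\,|S_{l,e}]$.

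User $k$ is served by a cluster $\mathcal L_k\subseteq\mathcal L$. A beamformer is *admissible* if each $v_i$ is a measurable function of $S_{o(i)}$ and $v_i=0$ for $o(i)\notin\mathcal L_k$.

**Assumption 1.** The $\omega_e$ are independent. There are at most $n$ antennas and at most $n$ groups, each with at most $\kappa$ users. Moreover,
$$\mathsf E h_e=0,\qquad \mathsf E\|h_e\|^4\le\kappa^2/n^2 .$$

**Remark 1.** This is the usual large-system normalization, with $\kappa$ fixed and $n$ large. Every link may have its own law. The model covers non-Gaussian fading, pilot contamination within groups, and per-link noise, quantization, erasures and delays. It covers spatial correlation when the antennas of each unit have a common basis in which the links are independent.

## III. Optimal distributed processing

### A. The path problem

For a link $e=(i,g)$, put $w_{ig}=h_e$ and $w_{gi}=h_e^{\mathsf H}$. These are the blocks of the Hermitian matrix
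$$W=\begin{pmatrix}0&H\\H^{\mathsf H}&0\end{pmatrix}.$$

A *path* $\pi=(x_0,\dots,x_d)$ starts at the group $x_0$ of user $k$ and alternates between groups and antennas. Its length is $|\pi|=d$, and $\pi y$ denotes its extension by a vertex $y$. Vertices may repeat. The path is *simple* if they do not.

Give each step of $\pi$ its own independent copy of the corresponding link variable. Let $\mathcal H_\pi$ be the space of square-integrable functions of these $d$ copies that have zero mean in each argument separately. They take values in $\mathbb C$ if $x_d$ is an antenna, and in $\mathbb C^{|g|}$ if $x_d$ is a group $g$. We call the elements $\phi=(\phi_\pi)$ of the Hilbert space $\bigoplus_\pi\mathcal H_\pi$ *arrays*.

Define an operator $\mathcal C$ and its adjoint by
$$(\mathcal C\phi)_{\pi y}=w_{yx_d}\,\phi_\pi,\qquad
(\mathcal C^*\phi)_\pi=\sum_y\mathsf E_{\rm last}[\,w_{x_dy}\,\phi_{\pi y}\,].$$
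Here $w$ is evaluated at the last variable of $\pi y$, the expectation is over that variable, and $\mathcal C\phi$ vanishes on the trivial path. Assumption 1 gives $\|\mathcal C\|^2\le\kappa$. Set $\mathcal W=\mathcal C+\mathcal C^*$.

Let $P_l$ apply $\mathsf E_l$ to every argument. Let $\mathcal P$ act as $P_{o(i)}$ on paths ending at a serving antenna $i$, and as zero on all other paths. Finally, let $\delta$ equal $e_k$ on the trivial path and zero elsewhere. The *path problem* is
$$m_k=\min_{\phi\in\operatorname{ran}\mathcal P}\ \|\delta-\mathcal W\phi\|^2+\|\phi\|^2,\qquad \gamma_k=1/m_k-1. \tag{3}$$
Put $\mathcal K=\mathcal W\mathcal P\mathcal W$, so that $0\preceq\mathcal K\preceq4\kappa I$. The unique minimizer $u$ and its residual $\lambda=\delta-\mathcal Wu$ satisfy
$$\lambda=(I+\mathcal K)^{-1}\delta,\qquad u=\mathcal P\mathcal W\lambda,\qquad m_k=\langle\delta,\lambda\rangle=\|\lambda\|^2+\|u\|^2 .$$
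In particular, $m_k\ge\rho:=1/(1+4\kappa)$. We approximate the solution by
$$\lambda^D=\rho\sum_{j=0}^D\big(I-\rho(I+\mathcal K)\big)^j\delta,\qquad u^D=\mathcal P\mathcal W\lambda^D .$$

An array defines a random vector by evaluation at the actual link variables:
$$(\mathcal R\phi)_x=\sum_{\pi\text{ simple, ending at }x}\phi_\pi(\omega_{x_0x_1},\dots,\omega_{x_{d-1}x_d}).$$
The proposed beamformer is $v^D=\mathcal Ru^D$.

Call an array *$(D,b)$-regular* if it vanishes for $|\pi|>D$ and $\|\phi_\pi\|_4\le b\,n^{-|\pi|/2}$ for all $\pi$.

**Lemma 1.** *The operators $\mathcal C,\mathcal C^*,P_l,\mathcal P$ preserve regularity, with new parameters depending only on $(D,b,\kappa)$. For $(D,b)$-regular $\phi,\psi$, the following hold with $C=C(D,b,\kappa)$.*

*(a) $\mathsf E[\mathcal R\phi\,|\,S_l]=\mathcal RP_l\phi$.*

*(b) $\mathsf E\|\mathcal R\phi\|^2\le\|\phi\|^2$ and $|\mathsf E\langle\mathcal R\phi,\mathcal R\psi\rangle-\langle\phi,\psi\rangle|\le C/n$.*

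*(c) $\mathsf E\|W\mathcal R\phi-\mathcal R\mathcal W\phi\|^2\le C/n$.*

*(d) $\operatorname{Var}\langle\mathcal R\phi,\mathcal R\psi\rangle\le C/n$. If $\phi$ is supported on paths ending in a given set of $N$ antennas, the bound improves to $CN/n^2$.*

*Proof.* See Appendix A. ∎

### B. Optimality among all joint designs

**Theorem 1.** *For every $\kappa$ and $\varepsilon>0$ there exist $D$, $n_0$ and $\theta>0$ such that the following holds for every model satisfying Assumption 1 with $n\ge n_0$. The beamformer $v^D$ is admissible, and:*

*(i) $\mathsf{MSE}(v^D)\le m_k+\varepsilon$, while $\mathsf{MSE}(v)\ge m_k-\varepsilon$ for every admissible $v$;*

*(ii) $\mathbb P\big(\mathsf{SINR}(v^D)<\gamma_k-\varepsilon\big)\le\varepsilon$;*

*(iii) if $L\le\theta n$, then $\mathbb P\big(\mathsf{SINR}(v)>\gamma_k+\varepsilon\big)\le\varepsilon$ for every admissible $v$.*

*Proof.* Admissibility follows from Lemma 1(a). Let $\eta=(1-\rho)^{D+1}$. The spectral theorem gives
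$$\|\lambda^D-\lambda\|\le\eta,\qquad\|u^D-u\|\le2\sqrt\kappa\,\eta,\qquad\|\delta-\mathcal Wu^D-\lambda^D\|\le\eta .$$
The arrays $\lambda^D$, $u^D$ and their images under $\mathcal W$ are regular. We write $\mathsf{err}$ for any quantity whose $L^2$ norm is at most $C_\kappa\eta+C_{\kappa,D}\,n^{-1/2}$.

Put $\mu=\mathcal R\lambda^D\in\mathbb C^K$. Lemma 1(b)–(d) gives
$$e_k-H^{\mathsf H}v^D=\mu+\mathsf{err},\qquad \langle\mu,e_k\rangle=m_k+\mathsf{err},$$
$$\|\mu\|^2=\|\lambda\|^2+\mathsf{err},\qquad\|v^D\|^2=\|u\|^2+\mathsf{err}. \tag{4}$$
Hence $\|e_k-H^{\mathsf H}v^D\|^2+\|v^D\|^2$ is arbitrarily close to $m_k$ in $L^1$, if we choose first $D$ and then $n$ large. This proves the first claim of (i). Together with (1) and $m_k\ge\rho$, it also proves (ii).

For the converses, let $\zeta_l$ be the restriction of $\mathcal W\lambda^D-u^D$ to paths ending at serving antennas of unit $l$. Put $\xi_l=\mathcal R\zeta_l$. Since $P_l\zeta_l=0$, Lemma 1(a),(c) shows that, on the serving antennas,
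$$H\mu=v^D+\sum_l\xi_l+\mathsf{err},\qquad\mathsf E[\xi_l|S_l]=0. \tag{5}$$
For every vector $v$, the inequality $\|a\|^2\ge2\Re\langle\mu,a\rangle-\|\mu\|^2$ yields
$$\|e_k-H^{\mathsf H}v\|^2+\|v\|^2\ge2\Re\langle\mu,e_k\rangle-\|\mu\|^2-2\Re\langle H\mu,v\rangle+\|v\|^2. \tag{6}$$
If $v$ is admissible with finite MSE, then $\mathsf E\langle\xi_l,v\rangle=0$ for all $l$. Taking expectations in (6) and completing the square,
$$\mathsf{MSE}(v)\ge\mathsf E\big[2\Re\langle\mu,e_k\rangle-\|\mu\|^2-\|v^D+\mathsf{err}\|^2\big].$$
By (4), the right side is arbitrarily close to $2m_k-\|\lambda\|^2-\|u\|^2=m_k$. This proves (i).

For (iii), we show that $\xi_l$ is nearly orthogonal to every vector that unit $l$ can compute. For each link, draw a copy $\omega_e'$ that is conditionally independent of $\omega_e$ given $S_{l,e}$. Let $\xi_l'$ be the resulting copy of $\xi_l$, so that $\mathsf E\langle\xi_l,\xi_l'\rangle=0$.

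Apply Lemma 1(d) with the independent link variables $(\omega_e,\omega_e')$. If unit $l$ has $N_l$ antennas and $\Gamma_l=\mathsf E[\xi_l\xi_l^{\mathsf H}|S_l]$, we obtain
$$\mathsf E\|\Gamma_l\|_{\rm F}^2=\mathsf E|\langle\xi_l,\xi'_l\rangle|^2\le C_{\kappa,D}\,N_l/n^2 .$$
Given an admissible $v$, let $\bar v_l$ be its block at unit $l$, normalized to unit length unless it is zero. Put $Z^2=\sum_l|\langle\xi_l,\bar v_l\rangle|^2$. Since $\bar v_l$ is a function of $S_l$,
$$\mathsf EZ^2\le\sum_l\mathsf E\|\Gamma_l\|_{\rm F}\le C_{\kappa,D}\sum_l\frac{\sqrt{N_l}}n\le C_{\kappa,D}\sqrt{L/n}.$$
By (5) and Cauchy–Schwarz, $|\langle H\mu,v\rangle|\le\|v\|\,(\|v^D\|+Z+\|\mathsf{err}\|)$. Apply (6) to $cv$ and minimize over $c$ using (1):
$$\frac1{1+\mathsf{SINR}(v)}\ge2\Re\langle\mu,e_k\rangle-\|\mu\|^2-\big(\|v^D\|+Z+\|\mathsf{err}\|\big)^2 .$$
Choose $D$ large, and then $n_0$ large and $\theta$ small. By (4), the right side is arbitrarily close to $m_k$ in probability, uniformly in $v$. ∎

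**Corollary 1.** *Let $n\to\infty$ with $\kappa$ fixed and $L/n\to0$. For each of the rates in (2), and for any decoder CSI, the supremum over admissible beamformers is $\log(1+\gamma_k)+o(1)$. It is attained up to $o(1)$ by $v^D$, with $D\to\infty$ slowly enough. The same holds for the outage rate at any fixed outage probability in $(0,1)$.*

*Proof.* Theorem 1(i) bounds the left end of (2). For the right end, use Theorem 1(iii) and uniform integrability, which follows from $\log^2(1+\mathsf{SINR})\le\|H_k\|^2$ and $\mathsf E\|H_k\|^2\le\kappa$. The outage claim is parts (ii) and (iii). ∎

**Remark 2.** The condition on $L$ in (iii) cannot be removed, because of the parity trick from hat-guessing puzzles. Take $L=M=K=n$ and independent equiprobable entries $H_{ij}=\pm n^{-1/2}$. Let unit $i$ know only $(H_{jk})_{j\ne i}$. Then $\mathcal P\mathcal W\delta=0$, so $\gamma_k=0$. However, $v_i=\prod_{j\ne i}\operatorname{sign}H_{jk}$ is the matched filter up to a common sign, and its SINR tends to $1/2$.

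### C. Solution of the path problem

Put $\mathcal H'_\pi=\mathcal H_\pi$ if $\pi$ ends at a group, and $\mathcal H'_\pi=\mathcal P\mathcal H_\pi$ otherwise. Let $c_{\pi y}:\mathcal H'_\pi\to\mathcal H'_{\pi y}$ be multiplication by $w_{yx_d}$, followed by $\mathcal P$ if $y$ is an antenna.

**Proposition 1.** *The recursion*
$$X_\pi=\Big(I+\sum_yc_{\pi y}^*X_{\pi y}c_{\pi y}\Big)^{-1} \tag{7}$$
*has a unique solution with $0\preceq X_\pi\preceq I$ on $\mathcal H'_\pi$. Iteration from $X=I$ converges to it geometrically, with ratio $\kappa/(1+\kappa)$. Moreover, $m_k=\langle e_k,X_{(x_0)}e_k\rangle$ and*
$$\lambda_{(x_0)}=X_{(x_0)}e_k,\qquad u_{\pi i}=X_{\pi i}c_{\pi i}\lambda_\pi,\qquad\lambda_{\pi g}=-X_{\pi g}c_{\pi g}u_\pi . \tag{8}$$

*Proof.* See Appendix B. ∎

**Remark 3.** Let $\mathcal E_e$ be a closed space of zero-mean functions of $\omega_e$ that contains the entries of $h_e$ and is invariant under every $\mathsf E_l$. Restrict each argument of an array to $\mathcal E_e$, or to its complex conjugate on steps leaving an antenna. The resulting subspace contains $\delta$ and is invariant under $\mathcal C$, $\mathcal C^*$ and all $P_l$. Thus (7) may be solved on this subspace.

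## IV. Joint channel estimation and beamforming

A design is *separated* if each unit $l$ uses its observations only through the MMSE estimate $\mathsf E[H|S_l]$. The second stage may be any function of this estimate.

Separated designs are exactly the admissible designs for the observations $S'_{l,e}=\mathsf E_lh_e$. Theorem 1 therefore applies to them, with a projection $\mathcal P'\preceq\mathcal P$ and a value $m_k^{\rm sep}\ge m_k$. The asymptotic rate loss due to separation is $\log(m_k^{\rm sep}/m_k)$.

An *iterated estimate* of unit $l$ is a random vector of the form
$$\mathsf E_l\mathsf E_{j_r}\cdots\mathsf E_{j_1}h_e,\qquad r\ge0 .$$

We call a family of networks *homogeneous* if it has the following properties:

- $L$ is fixed, all units serve user $k$, and all groups are single users.
- The ratios $K/n$ and $N_l/n$ are fixed and positive.
- Every link of unit $a$ has $h_e=\sqrt{t/n}\,\chi_e$, where the joint law of $\chi_e$ and its observations depends only on $a$.

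The parameter $t>0$ is the data SNR. The family is *nondegenerate* if no iterated estimate is identically zero.

**Theorem 2.** *Consider the condition*

*(S) for every link $e$ and unit $l$, every iterated estimate of unit $l$ is a function of $\mathsf E_lh_e$.*

*(i) If (S) holds, then $v^D$ is separated and $m_k^{\rm sep}=m_k$.*

*(ii) In a homogeneous family, $m_k$ and $m_k^{\rm sep}$ do not depend on $n$. If the family is nondegenerate and (S) fails, then $m_k^{\rm sep}>m_k$ for all $t>0$, except for finitely many values in each bounded interval.*

*Proof.* (i) Each argument of an array is created by $\mathcal C$ as an entry of $h_e$ or its conjugate. Afterwards it is only subjected to conditional expectations or integrated out. Hence, for $\pi$ ending at unit $l$, the function $u^D_\pi$ is a finite sum of products of entries of iterated estimates of unit $l$ and their conjugates. Under (S), $u^D\in\operatorname{ran}\mathcal P'$. Letting $D\to\infty$ gives $u\in\operatorname{ran}\mathcal P'$.

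(ii) In (7), $X_\pi$ depends only on the sequence of units visited by $\pi$. The sums contribute the fixed factors $tK/n$ and $tN_l/n$. Thus both values are independent of $n$.

Suppose that $\varphi=\mathsf E_l\mathsf E_{j_r}\cdots\mathsf E_{j_1}\chi_e$ violates (S), for a link $e$ of unit $a$. Take a path $\pi$ whose successive antennas belong to the units $a,j_1,\dots,j_r,l$. Its length is $2p+1$, where $p=r+1$. With all operators evaluated at $t=1$, we have for small $t$
$$u(t)=\sum_{j\ge0}(-1)^jt^{j+1/2}\,\mathcal P\mathcal W(\mathcal W\mathcal P\mathcal W)^j\delta .$$
The first term that reaches $\pi$ is $j=p$, and only through the choice of $\mathcal C$ in every factor $\mathcal W$. This term is a product of iterated estimates and their conjugates, one per step. All factors are nonzero, and the second is a multiple of $\bar\varphi$.

The projection $\mathcal P'$ acts factor by factor, so it strictly decreases the norm of this product. Therefore $u(t)\notin\operatorname{ran}\mathcal P'$ for small $t>0$. Since the minimizer of (3) is unique, $m_k^{\rm sep}>m_k$ for such $t$.

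Finally, both values have the form $\langle\delta,(I+t\mathcal K)^{-1}\delta\rangle$ for a bounded positive operator $\mathcal K$. They are analytic near $[0,\infty)$, so the zeros of their difference have no accumulation point there. ∎

**Remark 4.** Condition (S) holds whenever each link has one measurement, which each unit knows either fully or not at all. Every iterated estimate is then the MMSE estimate or zero. This covers centralized CSI, local CSI and every sharing graph, for arbitrary fading laws and nonlinear per-link measurements. In all these cases, joint design has no asymptotic advantage.

**Remark 5.** Separation can fail in Gaussian models. Take two units. For each of its own links, a unit knows $\chi\sim\mathcal{CN}(0,1)$ and a noisy version $\chi+\nu$, with $\nu$ independent and Gaussian. The other unit knows only $\chi+\nu$.

This model satisfies the assumptions of [1, Prop. 9] and is nondegenerate. For a link of unit 1, however, $\mathsf E_1\mathsf E_2\chi$ is a nonzero multiple of $\chi+\nu$, which is not a function of $\mathsf E_1\chi=\chi$. A unit must therefore remember what it has sent, even though it knows the channel exactly. The dependence of the correction stage in [1] on raw observations is essential.

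## V. Applications

### A. Arbitrary CSI sharing patterns

Suppose that each link splits into components known to sets of units:
$$h_e=\sum_{B\subseteq\mathcal L}h_e^B,\qquad \mathsf E_lh_e^B=\mathbb 1\{l\in B\}\,h_e^B . \tag{9}$$
In Remark 4, the components are the estimate and its error. More generally, (9) holds whenever the observations of each link are nested, as with successive quantization or delayed sharing. The components are then martingale differences. Different links may be nested in different orders.

Let $H^B$ be the matrix of the components $h_e^B$. For $e=(i,g)$, put $Q^B_{ig}=\mathsf E[(h^B_e)^{\mathsf H}h^B_e]$. We call subsets $A\subseteq\mathcal L$ *coalitions*.

**Proposition 2.** *Under (9), $m_k=[G_{x_0}(\mathcal L)]_{kk}$, where $G_g(A)\succeq0$ and $f_i(A)\ge0$ solve*
$$G_g(A)=\Big(I+\sum_BT^B_g(A\cap B)\Big)^{-1},\qquad
f_i(A)=\frac{\mathbb 1\{o(i)\in A\cap\mathcal L_k\}}{1+\sum_Bt^B_i(A\cap B)}, \tag{10}$$
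*with $T_g^B(A)=\sum_if_i(A)Q^B_{ig}$ and $t_i^B(A)=\sum_g\operatorname{tr}\big(Q^B_{ig}G_g(A)\big)$. The solution is the limit of fixed-point iteration.*

*Proof.* Apply Remark 3 with the span of the entries of all $h_e^B$. The path space then splits into orthogonal subspaces $\mathcal H^A_\pi$, on which $P_l=\mathbb 1\{l\in A\}$ for every $l$.

Multiplication by $h^B$ or its adjoint maps $\mathcal H^A_\pi$ into $\mathcal H^{A\cap B}_{\pi y}$. Distinct components are uncorrelated, as one sees by conditioning on a unit that knows only one of them. Consequently, (7) preserves the class of operators that act on $\mathcal H^A_\pi$ as a matrix $G_g(A)$ or a scalar $f_i(A)$, according to the endpoint of $\pi$. On this class it is exactly (10). The trivial path has $A=\mathcal L$. ∎

The corresponding beamformer can be computed without summing over paths. Let $F(A)$, $G(A)$, $t^B(A)$ and $T^B(A)$ be the diagonal or block-diagonal matrices formed from the quantities in (10). For nonempty $A$, define $v^A\in\mathbb C^M$ and $\mu^A\in\mathbb C^K$ by
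$$\begin{aligned}
v^A&=F(A)\sum_{A'\cap B=A}\big(H^B\mu^{A'}+t^B(A)v^{A'}\big),\\
\mu^A&=G(A)\Big(\mathbb 1\{A=\mathcal L\}\,e_k-\sum_{A'\cap B=A}\big((H^B)^{\mathsf H}v^{A'}-T^B(A)\mu^{A'}\big)\Big),
\end{aligned} \tag{11}$$
where the sums run over pairs $(A',B)$.

**Proposition 3.** *System (11) has a unique solution, and $v=\sum_{A\ne\emptyset}v^A$ is admissible. For fixed $L$ and $\kappa$, we have $\mathsf{SINR}(v)-\gamma_k\to0$ in probability as $n\to\infty$.*

*Proof.* See Appendix C. ∎

System (11) is solved from larger coalitions to smaller ones. Each coalition performs one MMSE beamforming step with its common CSI $\sum_{B\supseteq A}H^B$ and deterministic regularizers. This step corrects the residual left by the larger coalitions. Only $\mathcal L$ and the intersections of sets $B$ with $H^B\ne0$ contribute.

*Example (ring).* Place $L\ge2r-1$ serving units with $N$ antennas each on a ring. Each knows perfectly its own channel and those of the next $r-1$ units. Let all groups be single users and all links have variance $s$. The relevant proper coalitions are arcs, and (10) becomes
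$$\gamma_k=Ly_r,\qquad y_j=\frac{Ns}{1+Ks/(1+y_1+\dots+y_j)},\quad j=1,\dots,r .$$
Each $y_j$ is the positive root of a quadratic equation. The case $r=1$ is local processing.

### B. Independent noisy estimates

Consider $L$ serving units of equal size, single-user groups, and links $h_e\sim\mathcal{CN}(0,s)$. Each unit observes every link in its own independent Gaussian noise, and its estimate has variance $qs$, where $0<q<1$. This is the symmetric case of the distributed CSI model in [4], [5]. Put $a=Ks$ and $b=Ms$.

**Proposition 4.** *Condition (S) holds, and $\gamma_k=y_1$, where for odd $d$*
$$\frac{bq}{y_d}=1+a-\frac{aq}L\left[\frac{(1+(L-1)q^d)^2}{L/y_{d+2}+1+(L-1)q^{d+1}}+\frac{(L-1)(1-q^d)^2}{L/y_{d+2}+1-q^{d+1}}\right].$$
*Starting from $y_d=bq$ at a large odd $d$ gives $\gamma_k$ with an error that decays geometrically in $d$.*

*Proof.* Let $\sigma_l$ be the observation of unit $l$, normalized to unit variance. Then $\langle\sigma_l,h/\sqrt s\rangle=\sqrt q$, and $\langle\sigma_l,\sigma_j\rangle=q$ for $j\ne l$ (inner products in $L^2$). On the span of $h$ and the observations, $\mathsf E_l$ is the projection onto $\sigma_l$. This proves (S).

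By Remark 3, a path of odd length $d$ ending at unit $l$ carries the one-dimensional space spanned by $\sigma_l^{\otimes d}$, with conjugates on alternate factors. Write $X_\pi=y_d/(bq)$ on this space. At length $d+1$, (7) gives
$$X=\Big(I+\frac{y_{d+2}}L\,\Sigma\Sigma^*\Big)^{-1},$$
where $\Sigma$ has the columns $\sigma_j^{\otimes(d+1)}$. At the trivial path this reads $m_k=1/(1+y_1)$.

At length $d$, (7) gives $bq/y_d=1+a\langle\psi,X\psi\rangle$ with $\psi=\sigma_l^{\otimes d}\otimes h/\sqrt s$. We have
$$\Sigma^*\Sigma=(1-q^{d+1})I+q^{d+1}\mathbf 1\mathbf 1^{\mathsf T},\qquad \Sigma^*\psi=\sqrt q\,\big((1-q^d)e_l+q^d\mathbf 1\big).$$
Apply the matrix inversion lemma, and split $\Sigma^*\psi$ along $\mathbf 1$ and its orthogonal complement. This gives the stated recursion. Convergence follows from Proposition 1. ∎

### C. Downlink

By [1, Prop. 12], a tuple of SINRs is achievable under the downlink hardening bound if and only if it is achievable under the UatF bound in a dual uplink. The beamformers agree up to deterministic scaling, and the total powers are equal.

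Theorem 1(i) therefore gives asymptotically optimal distributed precoders for every dual power vector that satisfies Assumption 1. We make no claim about the instantaneous downlink SINR.

## VI. Conclusion

In large networks with independent links, optimal distributed beamforming under any per-link information constraint reduces to the recursion (7). When the number of units is small compared with the system size, one beamformer is optimal for the UatF bound, the coherent decoding bound, mutual information and outage.

In this regime, separation depends on what the units know about one another's estimates, and not on Gaussianity. It holds for arbitrary fading when measurements are shared intact, and it can fail for Gaussian fading when they are shared with noise. Line-of-sight components, general dependence between links and sharp finite-size error bounds remain open.

## Appendix

### A. Proof of Lemma 1

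Conditional expectation is a contraction on $L^4$. The operator $\mathcal C$ multiplies by an independent factor whose $L^4$ norm is at most $\sqrt{\kappa/n}$. By Hölder's inequality,
$$\|(\mathcal C^*\phi)_\pi\|_4\le n\sqrt{\kappa/n}\;b\,n^{-(|\pi|+1)/2}=\sqrt\kappa\,b\,n^{-|\pi|/2}.$$
This proves the regularity claim. Part (a) holds because a simple path uses distinct, hence independent, links.

Call a function *centered on* a set of links if it depends only on those links and has zero mean in each. Functions centered on different sets are orthogonal. A simple path from $x_0$ is determined by its set of links.

*(b)* Orthogonality gives
$$\mathsf E\langle\mathcal R\phi,\mathcal R\psi\rangle=\sum_{\pi\text{ simple}}\langle\phi_\pi,\psi_\pi\rangle .$$
There are at most $d^2n^{d-1}$ nonsimple paths of length $d$. Each contributes at most $b^2n^{-d}$ to $\langle\phi,\psi\rangle$. Both claims follow.

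*(c)* The entry $(W\mathcal R\phi)_y$ is the sum of $w_{yx_d}\phi_\pi$ over simple paths $\pi$ ending at a vertex of the type opposite to $y$. Each term has $L^2$ norm at most $Cn^{-(d+1)/2}$. There are three cases.

1. *The vertex $y$ is not on $\pi$.* These terms sum exactly to $(\mathcal R\mathcal C\phi)_y$.

2. *The vertex $y$ equals $x_{d-1}$.* Split each term into its mean over the last link and a remainder. The remainders are centered on the link sets of distinct paths. Their total squared norm, summed over $y$, is at most $\sum_{d\le D}n^d\,Cn^{-d-1}\le C/n$.

   The means sum to $(\mathcal R\mathcal C^*\phi)_y$, except for the extensions $\pi'x$ of a simple path $\pi'$ by a vertex $x$ already on $\pi'$. Each $\pi'$ has at most $D$ such extensions. Each missing term is centered on the links of $\pi'$ and has norm at most $Cn^{-|\pi'|/2-1}$. Their total squared norm is at most $C/n^2$.

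3. *The vertex $y$ is on $\pi$ and differs from $x_{d-1}$.* The link between $x_d$ and $y$ is new and closes a cycle. The term is centered on the enlarged link set. For fixed $y$, this set arises from at most two paths, one for each orientation of the cycle. Each path allows at most $D$ choices of $y$. The total squared norm is again at most $C/n$.

*(d)* Expand the variance as a sum of covariances between $\phi_{\pi_1}^{\mathsf H}\psi_{\pi_2}$ and $\phi_{\pi_3}^{\mathsf H}\psi_{\pi_4}$. All four paths are simple, and the paths in each pair have the same endpoint. The total length $\ell$ is even. By Hölder's inequality, each covariance is at most $Cn^{-\ell/2}$ in absolute value.

A covariance vanishes if some link occurs exactly once among the four paths. It also vanishes if the two pairs share no link. In every remaining term, the union of the paths is a connected graph with at most $\ell/2$ links. Hence it has $p\le\ell/2$ vertices other than $x_0$.

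If $p=\ell/2$, the graph is a tree and every link occurs exactly twice. In a tree, $\pi_1=\pi_2$ and $\pi_3=\pi_4$. The pairs would then share no link, which was excluded. Thus $p\le\ell/2-1$.

The number of patterns of coinciding vertices depends only on $D$. Each pattern has at most $n^p$ labelings, which gives the bound $C/n$. If the endpoint of $\pi_1$ is restricted to $N$ antennas, there are at most $Nn^{p-1}$ labelings, which gives $CN/n^2$. ∎

### B. Proof of Proposition 1

Let $\mathcal B$ be $\mathcal P\mathcal W$, viewed as a map from arrays ending at groups to $\operatorname{ran}\mathcal P$. The optimality conditions of (3) are
$$\begin{pmatrix}I&\mathcal B^*\\-\mathcal B&I\end{pmatrix}\begin{pmatrix}\lambda\\u\end{pmatrix}=\begin{pmatrix}\delta\\0\end{pmatrix}.$$
This operator couples a path only to its parent and its one-step extensions. Compress it to $\pi$ and all its descendants. The compression has the same block form, with some $\mathcal B_\pi$, and is therefore invertible.

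Let $X_\pi$ be the diagonal block at $\pi$ of the inverse. It is a diagonal block of $(I+\mathcal B_\pi^*\mathcal B_\pi)^{-1}$ or of $(I+\mathcal B_\pi\mathcal B_\pi^*)^{-1}$, so $0\preceq X_\pi\preceq I$. Eliminating the subtrees below $\pi$ by a Schur complement gives (7). Back-substitution gives (8).

For uniqueness, let $X,X'$ be two families between $(1+\kappa)^{-1}I$ and $I$. This range is preserved by (7) and contains every solution. Suppose that $X\preceq(1+s)X'$ and $X'\preceq(1+s)X$ at every path, which is true for $s=\kappa$.

The sums $T,T'$ appearing in (7) then satisfy $T\preceq(1+s)T'$ and $T'\preceq\kappa I$. Hence
$$I+T\preceq I+T'+sT'\preceq\Big(1+\frac{s\kappa}{1+\kappa}\Big)(I+T'),$$
and the same holds with $T$ and $T'$ exchanged. One iteration thus multiplies $s$ by $\kappa/(1+\kappa)$. This proves uniqueness and convergence. ∎

### C. Proof of Proposition 3

*Solvability.* The vector $v^A$ is supported on the serving antennas of $A$. Let $H_A$ consist of the corresponding rows of $\sum_{B\supseteq A}H^B$. Moving the terms with $A'=A$ in (11) to the left and using (10) gives the coefficient matrix
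$$\begin{pmatrix}I+\sum_{B\not\supseteq A}t^B(A\cap B)&-H_A\\H_A^{\mathsf H}&I+\sum_{B\not\supseteq A}T^B(A\cap B)\end{pmatrix}.$$
Its Hermitian part dominates $I$, so its inverse has norm at most one. The right side involves only unknowns with $A'\supsetneq A$ and matrices $H^B$ with $B\supseteq A$. By downward induction, the solution is unique and every unit in $A$ can compute $(v^A,\mu^A)$. Hence $v$ is admissible.

*The path solution satisfies the same equations.* Define $\mathcal C_B$ and $\mathcal W_B$ with $h^B$ in place of $h$. Let $u^A,\lambda^A$ be the components of $u,\lambda$ in the spaces $\mathcal H^A_\pi$. By (8),
$$u^A=F(A)\sum_{A'\cap B=A}\mathcal C_B\lambda^{A'},\qquad
\lambda^A=G(A)\Big(\mathbb 1\{A=\mathcal L\}\,\delta-\sum_{A'\cap B=A}\mathcal C_Bu^{A'}\Big). \tag{12}$$
Since distinct components are uncorrelated, (12) implies
$$\mathcal C_B^*\lambda^{A'}=-t^B(A')\sum_{A'':\,A''\cap B=A'}u^{A''},\qquad
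\mathcal C_B^*u^{A'}=T^B(A')\sum_{A'':\,A''\cap B=A'}\lambda^{A''}.$$
These sums are empty unless $A'\subseteq B$. Substituting $\mathcal C_B=\mathcal W_B-\mathcal C_B^*$ in (12) therefore yields (11), with $(u^A,\lambda^A,\mathcal W_B,\delta)$ in place of the vectors, the channel matrices and $e_k$.

*Approximation.* The projection onto $\mathcal H^A_\pi$ is $\prod_{l\in A}P_l\prod_{l\notin A}(I-P_l)$, so it preserves regularity. Likewise, $\|h_e^B\|_4\le2^L\|h_e\|_4$, so Lemma 1 applies to every $H^B$. Hence the images under $\mathcal R$ of the components of $u^D$ and $\lambda^D$ satisfy (11) up to an $L^2$ error
$$C_{\kappa,L}\,(1-\rho)^{D+1}+C_{\kappa,L,D}\,n^{-1/2}.$$

By back-substitution, the inverse of the triangular system (11) has norm at most a fixed polynomial in $\max_B\|H^B\|$. To control these norms, we use Latała's theorem [13]. For a real matrix $Y$ with independent zero-mean entries, it states that
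$$\mathsf E\|Y\|\le C\Big[\max_i\Big(\sum_j\mathsf EY_{ij}^2\Big)^{1/2}+\max_j\Big(\sum_i\mathsf EY_{ij}^2\Big)^{1/2}+\Big(\sum_{i,j}\mathsf EY_{ij}^4\Big)^{1/4}\Big].$$
Apply it to the real and imaginary parts of the at most $\kappa$ submatrices obtained by taking one user from each group. This gives $\mathsf E\|H^B\|\le C_{\kappa,L}$, and thus also a bound on $\mathsf E\|H\|$.

Consequently, $\|v-v^D\|$ and $\|H^{\mathsf H}(v-v^D)\|$ are arbitrarily small in probability, for $D$ and then $n$ large. Equations (1) and (4) give $\mathsf{SINR}(v)\ge\gamma_k-o(1)$ in probability. Theorem 1(iii) gives the reverse inequality. ∎
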